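\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ar}{\operatorname{Ar}}

\title{Action operads, clubs, and the arrows of the Borel construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gurski's theorem that the categorical Borel construction embeds action operads fully faithfully into Kelly's clubs, with essential image the groupoids which are bijective on objects over the groupoid of permutations. The method is to read Kelly's composition product on arrows, where it becomes substitution for plain operads. The description of action operads by block sums and diagonals, on which the original proof rests, is recovered as a consequence.
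\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A type of monoidal category often comes with a sequence of groups acting on tensor powers. Symmetric monoidal categories have the symmetric groups, braided ones have the braid groups \cite{js}, and coboundary categories have the cactus groups \cite{hk}. Such sequences also provide the equivariance in the various notions of operad, beginning with the symmetric operads of May \cite{may} and the braided operads of Fiedorowicz \cite{fie}. Their common structure was isolated by Wahl \cite{wahl}, Zhang \cite{zhang}, and Corner and Gurski \cite{cg13}, and we follow the last authors in calling it an action operad.

An action operad $\Lambda$ has a Borel construction $E\Lambda$, a 2-monad on $\mb{Cat}$ whose algebras are the corresponding strict monoidal categories. Gurski \cite[Theorems 2.5 and 2.6]{gur} proved that this 2-monad comes from a club in the sense of Kelly \cite{kelly1,kelly2}, that action operads thereby form a full subcategory of clubs, and that a club belongs to this subcategory precisely when it is a groupoid with one object of each arity. His argument builds $E\Lambda$ from the theory of $\Lambda$-operads and Day convolution, takes from \cite{cg13} that it is cartesian, and computes a pullback of quotient categories. For the converse it passes through a second definition of action operad, with two operations and nine axioms \cite[Theorem 1.10]{gur}. The theorem appears again in the recent account of Corner and Gurski \cite{cg26}, where $E\Lambda$ is shown to be cartesian using a general criterion for $\Lambda$-operads in $\mb{Cat}$.

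The purpose of this paper is to prove the theorem from the definitions. A club is a category $K$ over the groupoid $\mb{P}$ of permutations, with a multiplication $K \circ K \to K$. An arrow of $K \circ K$ is an arrow of $K$ of arity $n$ followed by a list of $n$ \emph{arbitrary} arrows of $K$. If each list is ordered by the inputs of the source, then permutations enter the formula for composing arrows, but not the associativity constraint of $\circ$. The club axioms therefore say that the arrows of $K$ form a plain operad, and functoriality of the multiplication is the one extra axiom of an action operad. This single comparison proves both directions of the theorem, and fullness as well.

The ingredients are known. The explicit form of $K \circ X$, and of the club axioms, is due to Kelly \cite{kelly1,kelly2}. The normal form for arrows in Proposition \ref{prop:normal} is that of \cite[Lemma 1.19]{gur}, and Lemma \ref{lem:units} is standard (see \cite[Section 1]{yos}). Yoshida \cite{yos} has a related description of action operads as monoids in a category of operads; there the monoid multiplication is the group law, whereas in a club it is the operad composition. Our contribution is the direct comparison, which makes the intermediate results above unnecessary.

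There are three sections. Section 1 constructs the Borel 2-monad and lists its arrows. Section 2 recalls clubs and proves the main result, Theorem \ref{thm:main}. Section 3, which is not needed for that proof, derives the nine-axiom description from the same point of view.

\section{The Borel construction on arrows}

We start with action operads and their 2-monads. Categories are small, 2-monads are strict, and operads are plain (non-symmetric) operads of sets with arities $n \geq 0$.

\begin{nota}
We abbreviate a list $(x_1, \ldots, x_n)$ to $x$ and write $\ast$ for concatenation. A permutation acts on lists by $(\sigma \cdot x)_{\sigma(i)} = x_i$. If $g$ has an underlying permutation $\pi(g)$, then $g(i)$ and $g \cdot x$ refer to that permutation. The identity of a group is written $e$, or $e_n$ to indicate its arity. An operad has a unit $\iota$ and a composition $\mu$ satisfying
\begin{gather}
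\mu(\iota; g) = g = \mu(g; \iota, \ldots, \iota), \label{eq:unit}\\
\mu\big(g; \mu(h_1; f^1), \ldots, \mu(h_n; f^n)\big) = \mu\big(\mu(g;h); f^1 \ast \cdots \ast f^n\big). \label{eq:assoc}
\end{gather}
The symmetric groups form an operad $\Sigma$, in which $\mu(\sigma; \tau)$ is determined by
\begin{equation}\label{eq:sigma}
\mu(\sigma;\tau) \cdot (x^1 \ast \cdots \ast x^n) = y^1 \ast \cdots \ast y^n, \qquad y^{\sigma(i)} = \tau_i \cdot x^i .
\end{equation}
\end{nota}

\begin{Defi}
An \emph{action operad} is an operad $\Lambda$ with a group structure on each $\Lambda(n)$ and an operad map $\pi \colon \Lambda \to \Sigma$ consisting of homomorphisms, such that the \emph{interchange law}
\begin{equation}\label{eq:inter}
\mu(g; f)\, \mu(g'; f') = \mu\big(gg'; f_{g'(1)} f'_1, \ldots, f_{g'(n)} f'_n\big)
\end{equation}
holds whenever $g, g' \in \Lambda(n)$ and each $f_{g'(i)}$ has the same arity as $f'_i$. The morphisms of the category $\mb{AOp}$ of action operads are the operad maps over $\Sigma$ which consist of homomorphisms.
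\end{Defi}

\begin{example}
The operad $\Sigma$ with $\pi = \id$ is an action operad, since by \eqref{eq:sigma} the two sides of \eqref{eq:inter} act on lists in the same way. The braid groups and the cactus groups give further examples \cite{gur}.
\end{example}

\begin{lem}\label{lem:units}
The interchange law implies $\mu(e; e, \ldots, e) = e$. In an action operad, $\iota = e_1$.
\end{lem}
\begin{proof}
By \eqref{eq:inter}, $\mu(e; e, \ldots, e)$ is an idempotent in a group. By \eqref{eq:unit} and \eqref{eq:inter}, we have $e_1 e_1 = \mu(\iota; e_1)\mu(e_1; \iota) = \mu(\iota;\iota) = \iota$.
\end{proof}

For a group $G$, let $EG$ be the category with object set $G$ and exactly one arrow $g \to g'$ for each pair of objects. Given a category $X$, the group $\Lambda(n)$ acts on $E\Lambda(n) \times X^n$ by $(g; x)u = (gu; u^{-1} \cdot x)$. The action is free on objects. Hence the objects and arrows of the quotient category are the orbits, and they are composed by choosing composable representatives. We write orbits in square brackets, so that $[gu; x] = [g; u \cdot x]$.

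\begin{Defi}
The \emph{Borel construction} of an action operad $\Lambda$ is the 2-functor
\[
E\Lambda(X) = \coprod_{n \geq 0} \big(E\Lambda(n) \times X^n\big)/\Lambda(n),
\]
with unit $x \mapsto [e_1; x]$ and multiplication
\begin{equation}\label{eq:borel}
\big[g; [h_1; x^1], \ldots, [h_n; x^n]\big] \longmapsto \big[\mu(g;h); x^1 \ast \cdots \ast x^n\big].
\end{equation}
The same formulas are used on arrows, with $\mu$ sending $g \to g'$ and the arrows $h_i \to h'_i$ to $\mu(g;h) \to \mu(g';h')$.
\end{Defi}

\begin{lem}
These formulas make $E\Lambda$ a 2-monad on $\mb{Cat}$.
\end{lem}
\begin{proof}
Two representatives of an object of $E\Lambda(E\Lambda(X))$ have the form
\[
\big(g; (h_j; y^j)_j\big) \quad \text{and} \quad \big(gu; (h_{u(i)} v_i; x^i)_i\big), \qquad \text{where } y^{u(i)} = v_i \cdot x^i.
\]
Put $w = \mu(u;v)$. By \eqref{eq:inter}, the second is sent to $[\mu(g;h)w; x^1 \ast \cdots \ast x^n]$. By \eqref{eq:sigma}, this is $[\mu(g;h); y^1 \ast \cdots \ast y^n]$, the image of the first. The same computation applies to arrows, so \eqref{eq:borel} is well defined. On representatives, the unit and multiplication are visibly functorial and 2-natural, and the monad laws are \eqref{eq:unit} and \eqref{eq:assoc} with $\iota = e_1$.
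\end{proof}

We now remove the quotient. Given groups $\Lambda(n)$, let $B\Lambda$ be the groupoid with objects $n \geq 0$, with $B\Lambda(n,n) = \Lambda(n)$, and with no other arrows. Put $\mb{P} = B\Sigma$. Homomorphisms $\Lambda(n) \to \Sigma_n$ amount to an identity-on-objects functor $B\Lambda \to \mb{P}$.

\begin{Defi}\label{def:wreath}
A \emph{collection} is a category $K$ with a functor $\pi \colon K \to \mb{P}$, and a map of collections is a functor over $\mb{P}$. An object or arrow of $K$ has \emph{arity} $n$ if it lies over $n$ or in $\Sigma_n$, respectively. For a category $X$, the category $K \circ X$ is defined as follows.
\begin{itemize}
\item An object is a pair $(a; x)$, with $a$ an object of $K$ of some arity $n$ and $x$ a list of $n$ objects of $X$.
\item An arrow is a pair $(g; f)$, with $g \colon a \to b$ an arrow of $K$ of some arity $n$ and $f$ any list of $n$ arrows $f_i \colon x_i \to y_i$ of $X$. It goes from $(a; x)$ to $(b; g \cdot y)$.
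\item Identities are taken entrywise, and composition is
\begin{equation}\label{eq:comp}
(g; f)(g'; f') = \big(gg'; f_{g'(1)} f'_1, \ldots, f_{g'(n)} f'_n\big).
\end{equation}
\end{itemize}
Applying functors and natural transformations entrywise makes $K \circ -$ a 2-functor.
\end{Defi}

Recall that a natural transformation is \emph{cartesian} if its naturality squares are pullbacks, and that a monad is \emph{cartesian} if it preserves pullbacks and has cartesian unit and multiplication.

\begin{prop}\label{prop:normal}
There is a 2-natural isomorphism $B\Lambda \circ X \cong E\Lambda(X)$, under which the unit and multiplication are given on arrows by
\begin{equation}\label{eq:normal}
f \mapsto (e_1; f), \qquad \big(g; (h_1; f^1), \ldots, (h_n; f^n)\big) \mapsto \big(\mu(g;h); f^1 \ast \cdots \ast f^n\big).
\end{equation}
Moreover, $E\Lambda$ is cartesian.
\end{prop}
\begin{proof}
Each object of $E\Lambda(X)$ is uniquely of the form $[e; x]$, and each arrow is uniquely of the form $[e \to g; f]$. If $f_i \colon x_i \to y_i$, this arrow goes from $[e;x]$ to $[g; y] = [e; g \cdot y]$. The equality
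\[
[e \to g; f] = [g' \to gg'; f_{g'(1)}, \ldots, f_{g'(n)}]
\]
shows that such arrows compose by \eqref{eq:comp}. So $(g;f) \mapsto [e \to g; f]$ is an isomorphism, and it is 2-natural because both 2-functors act entrywise. Since $\mu(e; e, \ldots, e) = e$, the formula \eqref{eq:borel} becomes \eqref{eq:normal}.

Pullbacks of categories can be detected on sets of arrows, as the functor $\Ar \colon \mb{Cat} \to \mb{Sets}$ preserves limits and reflects isomorphisms. Now $\Ar E\Lambda(X) = \coprod_n \Lambda(n) \times (\Ar X)^n$, which preserves pullbacks in $X$. For $F \colon X \to Y$, the naturality square of the multiplication is a pullback because a list $f$ with $Ff = f'^1 \ast \cdots \ast f'^n$ can be cut in exactly one way into lists $f^i$ with $Ff^i = f'^i$. That of the unit is a pullback because $(g; Ff) = (e_1; f')$ forces $g = e_1$ and $f$ to be a single arrow over $f'$.
\end{proof}

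\section{The clubs of action operads}

Let $S$ be the cartesian 2-monad $E\Sigma$, and let $\mb{1}$ be the terminal category. By Proposition \ref{prop:normal} we may identify $SX$ with $\mb{P} \circ X$ and $S\mb{1}$ with $\mb{P}$. Then $K \circ X$ is the pullback $K \times_{\mb{P}} SX$. Clubs are defined using the monoidal structure which any cartesian monad $S$ induces on the slice over $S\mb{1}$ \cite[Section 4.2]{lei}. We recall this structure, using \eqref{eq:normal} to record its effect on arrows.

The product of collections $K$ and $L$ is $K \circ L$, lying over $\mb{P}$ by the composite $K \circ L \to SL \to SS\mb{1} \to S\mb{1}$. On arrows this is
\begin{equation}\label{eq:over}
(g; h) \longmapsto \mu(\pi g; \pi h_1, \ldots, \pi h_n).
\end{equation}
The unit is $\mb{1}$, placed in arity $1$, and the unit constraints identify $(\id; g)$ and $(g; \id, \ldots, \id)$ with $g$. The associativity constraint
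\[
K \circ (L \circ X) \cong (K \circ L) \circ X = (K \circ L) \times_{\mb{P}} SX
\]
has as its two components the projection to $K \circ L$ and the composite $K \circ (L \circ X) \to SSX \to SX$. On arrows it therefore only moves brackets:
\begin{equation}\label{eq:regroup}
\big(g; (h_1; f^1), \ldots, (h_n; f^n)\big) \longmapsto \big((g;h); f^1 \ast \cdots \ast f^n\big).
\end{equation}

\begin{Defi}
The category $\mb{Club}$ of \emph{clubs} is the category of monoids in collections under $\circ$. The \emph{2-monad of a club} $K$ is $K \circ -$, with unit $X \cong \mb{1} \circ X \to K \circ X$ and multiplication $K \circ (K \circ X) \cong (K \circ K) \circ X \to K \circ X$. It is equipped with the projection $K \circ X \to SX$, a cartesian map of 2-monads.
\end{Defi}

\begin{thm}[Gurski]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For each action operad $\Lambda$, the collection $B\Lambda$ is a club $K_\Lambda$ whose multiplication is given on arrows by $\mu$. Its 2-monad is $E\Lambda$, and its projection to $S$ is the map induced by $\pi$.
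\item The assignment $\Lambda \mapsto K_\Lambda$ is a full and faithful functor $\mb{AOp} \to \mb{Club}$.
\item A club $K$ is isomorphic to some $K_\Lambda$ if and only if $K$ is a groupoid and $K \to \mb{P}$ is bijective on objects.
\end{enumerate}
\end{thm}
\begin{proof}
Fix groups $\Lambda(n)$ and homomorphisms $\pi \colon \Lambda(n) \to \Sigma_n$, and put $K = B\Lambda$. We claim that club structures on the collection $K$ are the same as action operad structures on these data.

A map of collections $K \circ K \to K$ must send the object $(n; k_1, \ldots, k_n)$ to $k_1 + \cdots + k_n$. Its action on arrows is thus a family of functions
\[
\mu \colon \Lambda(n) \times \Lambda(k_1) \times \cdots \times \Lambda(k_n) \to \Lambda(k_1 + \cdots + k_n).
\]
Any such family respects sources and targets, since permuting the $k_i$ does not change their sum. There is exactly one map of collections $\mb{1} \to K$, and it selects the arrow $e_1$. The axioms now match as follows.
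\begin{itemize}
\item By \eqref{eq:comp}, $\mu$ preserves composition if and only if the interchange law \eqref{eq:inter} holds. It then preserves identities by Lemma \ref{lem:units}.
\item By \eqref{eq:over}, $\mu$ lies over $\mb{P}$ if and only if $\pi$ preserves operad composition.
\item Two functors are equal when they agree on arrows. So the monoid unit laws are \eqref{eq:unit} with $\iota = e_1$, and by \eqref{eq:regroup} the monoid associativity law is \eqref{eq:assoc}.
\end{itemize}
Every action operad has $\iota = e_1$ by Lemma \ref{lem:units}, and $\pi$ preserves the unit because $\Sigma_1$ is trivial. This proves the claim.

The claim provides the club $K_\Lambda$ in (1). The multiplication of its 2-monad is \eqref{eq:regroup} followed by $\mu$, and its unit is $f \mapsto (e_1; f)$. These are the formulas \eqref{eq:normal}, so this 2-monad is $E\Lambda$. Its projection to $S$ is $(g;f) \mapsto (\pi g; f)$, as required.

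For (2), a map of collections $B\Lambda \to B\Lambda'$ is a family of homomorphisms $\Lambda(n) \to \Lambda'(n)$ commuting with $\pi$. It necessarily preserves $e_1$. Hence it is a map of clubs exactly when it commutes with $\mu$, that is, when it is a map of action operads.

For (3), each $K_\Lambda$ has the two stated properties. Conversely, if $K$ has them, rename its objects by their arities. There are no arrows between distinct objects of $\mb{P}$, so there are none in $K$. Thus $K = B\Lambda$ for the groups $\Lambda(n) = K(n,n)$, and the claim applies.
\end{proof}

The theorem can be restated for 2-monads using a standard fact about any cartesian monad $S$ on a category with finite limits \cite[Corollary 6.2.4]{lei}. The functor $K \mapsto K \circ -$ is an equivalence from monoids in the slice over $S\mb{1}$ to the category of cartesian monads $T$ equipped with a cartesian monad map $\varphi \colon T \to S$, and monad maps over $S$. Its inverse sends $(T, \varphi)$ to $\varphi_{\mb{1}} \colon T\mb{1} \to S\mb{1}$.

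\begin{cor}
The Borel construction is a full and faithful functor from $\mb{AOp}$ to 2-monads on $\mb{Cat}$ over $S$. A 2-monad map $\varphi \colon T \to S$ is in its essential image if and only if $T$ and $\varphi$ are cartesian, $T\mb{1}$ is a groupoid, and $\varphi_{\mb{1}}$ is bijective on objects.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with this equivalence; only 2-naturality needs comment. Maps of clubs induce 2-natural transformations. The comparison isomorphism $TX \to T\mb{1} \times_{\mb{P}} SX$ is 2-natural because its two components $TX \to T\mb{1}$ and $\varphi_X$ are.
\end{proof}

\begin{rem}
The club part of the proof uses inverses only to obtain $\mu(e; e, \ldots, e) = e$. If we allow the $\Lambda(n)$ to be monoids and take this equation as an axiom, we get the monoid operads of \cite{yos}. The same proof then identifies these with the clubs which are bijective on objects over $\mb{P}$. This is the relaxation considered in \cite[Remark 2.7]{gur}.
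\end{rem}

\section{Block sums and diagonals}

In examples it is convenient to specify $\mu$ through its two restrictions
\begin{equation}\label{eq:bd}
\beta(f) = \mu(e; f), \qquad \delta_k(g) = \mu(g; e_{k_1}, \ldots, e_{k_n}).
\end{equation}
We finish by recovering the nine axioms of \cite[Theorem 1.10]{gur} for these operations. They arise by testing the club axioms on generating arrows. Write $|k| = k_1 + \cdots + k_n$ for a list $k$ of natural numbers.

\begin{cor}
Fix groups $\Lambda(n)$ and homomorphisms $\pi \colon \Lambda(n) \to \Sigma_n$. The formulas \eqref{eq:bd} give a bijection between action operad structures on these data and families of homomorphisms $\beta \colon \prod_i \Lambda(k_i) \to \Lambda(|k|)$ and functions $\delta_k \colon \Lambda(n) \to \Lambda(|k|)$, indexed by lists $k = (k_1, \ldots, k_n)$, which satisfy the following conditions.
\begin{enumerate}
\item $\delta_k(gg') = \delta_{g' \cdot k}(g)\, \delta_k(g')$, and $\delta_k(g)\beta(f) = \beta(g \cdot f)\delta_k(g)$ for $f_i \in \Lambda(k_i)$.
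\item $\pi$ commutes with $\beta$ and with $\delta$.
\item $\beta$ is the identity when $n = 1$, and $\delta_{(1, \ldots, 1)}$ is the identity.
\item For lists $f^i$ and $p^i$ of length $k_i$, and for $h_i \in \Lambda(k_i)$ and $g \in \Lambda(n)$,
\begin{align*}
\beta\big(\beta(f^1), \ldots, \beta(f^n)\big) &= \beta(f^1 \ast \cdots \ast f^n), \\
\beta\big(\delta_{p^1}(h_1), \ldots, \delta_{p^n}(h_n)\big) &= \delta_{p^1 \ast \cdots \ast p^n}\big(\beta(h)\big), \\
\delta_{(|p^1|, \ldots, |p^n|)}(g) &= \delta_{p^1 \ast \cdots \ast p^n}\big(\delta_k(g)\big).
\end{align*}
\end{enumerate}
\end{cor}
\begin{proof}
If $\mu$ satisfies the interchange law, then special cases of that law show that $\beta$ is a homomorphism, that (1) holds, and that $\mu(g;f) = \delta_k(g)\beta(f)$. Conversely, given homomorphisms $\beta$ and functions $\delta$ satisfying (1), define $\mu$ by this formula. Then
\[
\delta_{g' \cdot k}(g)\beta(f)\delta_k(g')\beta(f') = \delta_k(gg')\, \beta(g'^{-1} \cdot f)\beta(f'),
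\]
which is the interchange law. Also $\delta_k(e)$ is idempotent, hence $e$, so \eqref{eq:bd} holds.

Under this correspondence, (2) says that $\pi$ preserves $\mu$, and (3) is \eqref{eq:unit} with $\iota = e_1$. Given (1) and (2), $\mu$ is a map of collections $K \circ K \to K$ for $K = B\Lambda$, so the two sides of \eqref{eq:assoc} are functors $K \circ (K \circ K) \to K$. Every arrow of the source factors as
\[
\big(g; (h_i; f^i)_i\big) = \big(g; (e; e)_i\big)\, \big(e; (h_i; e)_i\big)\, \big(e; (e; f^i)_i\big),
\]
where $e$ also stands for a list of identities. The two functors are therefore equal exactly when they agree on arrows of these three types. Read from right to left, the three types give the three equations in (4).
\end{proof}

\begin{rem}
The fifth axiom in \cite{gur} also has a clause concerning $\delta_{(n)} \colon \Lambda(1) \to \Lambda(n)$. It is used there in the form $\delta_{(n)}(e_1) = e_n$, which follows from (1).
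\end{rem}

\end{document}
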